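# Convex bandits with few relevant directions: optimal dependence on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the minimization of a convex function on the unit ball of $\mathbb R^d$ from $T$ noisy evaluations. Without further structure, the best known regret is of order $d^{3/2}\sqrt T$. We suppose that the function depends only on an unknown subspace of dimension $k\le\sqrt d$, and we give a polynomial-time procedure with regret $k^{3/2}d\sqrt T$, up to logarithms. This dependence on $d$ and $T$ is optimal. When the subspace is spanned by $k$ coordinates and $d\ge k^5$, we obtain $\sqrt{kdT}$, which is optimal in all three parameters. We also find the optimal power of $d$ for sparse functions on every $\ell_p$ ball with $p\geq2$. Neither smoothness nor a minimal signal strength is assumed. The procedure alternates an $\ell_1$-penalized local polynomial fit, which selects directions, with a low-dimensional bandit algorithm.

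## 1. Introduction

We work in the stochastic convex bandit model

$$Y_t=f(X_t)+\xi_t,\qquad t=1,\dots,T.$$

Here $K$ is the unit ball of $\ell_p^d$ for some $2\le p\le\infty$, the function $f:K\to[0,1]$ is convex and unknown, and the $\xi_t$ are independent standard Gaussian variables. Each query $X_t\in K$ is chosen, possibly at random, in view of the earlier observations. A procedure is judged by the expectation of its regret

$$R_T=\sum_{t=1}^T\big(f(X_t)-f^*\big),\qquad f^*=\inf_K f .$$

By convexity, the average of the queries minimizes $f$ up to $R_T/T$.

On the Euclidean ball, the minimax regret over affine functions is $d\sqrt T$, up to logarithms (Dani et al. (2008); Lattimore and Szepesvári (2020)). Over all convex functions, the best bound we know of is $d^{3/2}\sqrt T$ (Lattimore and György (2023); Fokkema et al. (2024)). An affine function varies in one direction only. We ask whether its rate persists for all convex functions that vary in few directions. Let $P_U$ denote the orthogonal projection onto a subspace $U$.

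**Assumption 1.** *We have $p=2$, and $f=f\circ P_U$ for a subspace $U$ of dimension at most $k$.*

**Assumption 2.** *We have $f=f\circ P_U$, where $U$ is spanned by the coordinate vectors $e_j$, $j\in J$, and $|J|\le k$.*

The integer $k\le d$ is known, but $U$ is not. One cannot simply estimate $U$ first. The function may be flat on large regions, some directions may be arbitrarily weak, and every exploratory query adds to the regret. The next two statements summarize Theorems 2 and 3. They ignore powers of $\log(dT)$, and optimality refers to $T\ge d^2$.

**Theorem A** (unknown subspace). *Under Assumption 1 with $k\le\sqrt d$, a polynomial-time procedure has expected regret at most $k^{3/2}d\sqrt T$. No procedure does better than $d\sqrt T$, even for $k=1$.*

**Theorem B** (unknown coordinates). *Under Assumption 2, the minimax regret lies between $d^{1/p}\sqrt T$ and $k^3d^{1/p}\sqrt T$. If $p=2$ and $d\ge k^5$, it is $\sqrt{kdT}$. The upper bounds are attained in polynomial time.*

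The method comes from Bertin and Lecué (2008). In non-parametric regression, they select variables by an $\ell_1$-penalized local linear fit and then run a classical estimator on the selected variables. They observe that selection, unlike estimation, does not need a small bias, so the bandwidth need not shrink. They also suggest fits of second order. We use this freedom to give the fit a window as wide as the constraint and the regret allow. Their condition that the relevant derivatives be large is replaced here by an alternative: either the fit selects a new direction, or convexity shows that the center of the window is almost optimal on all of $K$.

The closest result to Theorem A is that of Lattimore (2021), who proved a regret bound of order $d\sqrt T$ for $k=1$. His theorem allows an adversary and any convex body, which ours does not. Its proof is by minimax duality and gives no efficient algorithm. For $k=1$ and a monotone link, Bakhtiari et al. (2025) bound the Bayesian regret of Thompson sampling by $d^{5/2}\sqrt T$. Djolonga et al. (2013) learn the subspace in a preliminary stage, under a conditioning assumption and without reaching $\sqrt T$. Under sparsity, Wang et al. (2018) use local Lasso estimates of the gradient. They obtain errors of order $T^{-1/4}$, or $T^{-1/3}$ with more smoothness, that are logarithmic in $d$, and they leave the rate $T^{-1/2}$ open. The rate $\sqrt{kdT}$ is known for sparse *linear* bandits (Abbasi-Yadkori et al. (2012)). Li et al. (2023) apply the Bertin–Lecué selector to the contexts of a bandit, and Adam et al. (2026) combine minimization with dimension reduction under a passive design.

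To our knowledge, three points are new. Linear dependence on $d$ is obtained for $k\ge2$. It is obtained in polynomial time, which was not known for $k=1$. Finally, sparse convex functions are shown to have the same minimax regret on the Euclidean ball as sparse linear ones when $d\ge k^5$.

Section 2 describes the procedures, Section 3 states the results, and Section 4 contains the proofs.

## 2. Selection and optimization procedures

We write $|\cdot|$ for the Euclidean norm and $C$ for absolute constants. We put

$$L=C_0\log(dT),\qquad D=d^{1/p}\sqrt L,$$

where $C_0$ is a large absolute constant, chosen last. The notation $A\lesssim B$ means $A\le L^CB$.

We first make a standard reduction. At points of $(1-1/T)K$, the subgradients of $f$ belong to $U$ and have norm at most $T$. We replace $f$ by the supremum of the tangent planes of $x\mapsto f((1-1/T)x)$ at points of $K$, and we multiply every query by $1-1/T$. This changes the regret by at most 1. From now on, $f$ is convex and $T$-Lipschitz on $\mathbb R^d$, satisfies $f=f\circ P_U$, and maps $K$ into $[0,1]$.

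There are three variants of the procedure, with the following parameters.

| Variant | Setting | Design | $v$ | $\Gamma$ |
|---|---|---|---|---|
| I | Assumption 1 | Gaussian | $1/(2D)$ | $k^3d(d+k^2)$ |
| II | Assumption 2 | Gaussian | $1/(2\sqrt kD)$ | $k^6d^{2/p}$ |
| III | Assumption 2, $p=2$ | axial | $1/(2\sqrt k)$ | $kd+k^6$ |

We assume $T\ge\max(4,\Gamma)$, since otherwise our upper bounds are trivial.

The procedure maintains a subspace $V$ of selected directions. In variants II and III it is spanned by coordinate vectors. Let $P$ be the orthogonal projection onto $V^\perp$. In every variant,

$$\|x+y\|_p=\big\|(\|x\|_p,\|y\|_p)\big\|_p\qquad\text{for }x\in V,\ y\in V^\perp. \tag{1}$$

A *window* is an element of the convex body

$$Q_V=\big\{(x,\rho)\in V\times[1/T,1]:\ \|(\|x\|_p,\rho)\|_p\le1\big\}.$$

For a window $(x,\rho)$, the point $x+y$ is in $K$ whenever $y\in V^\perp$ and $\|y\|_p\le\rho$.

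### 2.1. Selection procedure

This step receives a window $(\hat x,\hat\rho)$ and an accuracy $\varepsilon\le1$. It either *enlarges* $V$ or *accepts* $\hat x$. Below, $C_1\ge4$ is a large absolute constant.

**Gaussian design.** The bandwidth is $h=\hat\rho/D$. Let $Z,Z_1,Z_2,\dots$ be independent standard Gaussian vectors of $V^\perp$. If $\|Z_i\|_p\le D$, we query $\hat x+hZ_i$ and call the answer $\bar Y_i$. Otherwise we query $\hat x$ and put $\bar Y_i=0$.

For $a\in V^\perp$ and a symmetric matrix $H$ acting on $V^\perp$, let $\pi_{a,H}(z)=\langle a,z\rangle+\frac12\langle H,zz^t-P\rangle$. After $n$ queries we compute

$$(\hat a,\hat H)=\arg\min_{a,H}\Big[\mathbb E\,\pi_{a,H}(Z)^2-\frac2n\sum_{i=1}^n\bar Y_i\,\pi_{a,H}(Z_i)+\lambda_n\big(2\|a\|+\|H\|\big)\Big]. \tag{2}$$

In variant II, $H$ is diagonal and $\|\cdot\|$ is the $\ell_1$ norm of the entries. In variant I, $\|\cdot\|$ is the $\ell_1$ norm of the singular values, so that $\|a\|=|a|$. As in Koltchinskii et al. (2011), the Gram matrix has been replaced by its expectation. The solution is therefore obtained by soft thresholding, at level $\lambda_n$, of

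$$\bar a=\frac1n\sum_{i=1}^n\bar Y_iZ_i,\qquad \bar H=\frac1n\sum_{i=1}^n\bar Y_i(Z_iZ_i^t-P).$$

We threshold the singular values in variant I, and the entries of $\bar a$ and of the diagonal of $\bar H$ in variant II. Set $d_*=d$ in variant I and $d_*=1$ in variant II, and

$$\lambda_n=C_1L\sqrt{d_*/n},\qquad \theta=\frac{\varepsilon v}{16k}.$$

We solve (2) for $n=n_0,2n_0,4n_0,\dots$, where $n_0=\lceil d_*L\rceil$, and stop in the first of two cases.

- If the solution is not zero, we enlarge $V$. In variant II we add an $e_j$ with $\hat a_j\ne0$ or $\hat H_{jj}\neq0$. In variant I we add $\hat a$ if $\hat a\ne0$, and otherwise an eigenvector of $\hat H$ with non-zero eigenvalue.
- If the solution is zero and $\lambda_n\le\theta$, we accept.

Every level that is used satisfies $\lambda_n\ge\theta/2$.

**Axial design.** Here $\lambda_n=C_1\sqrt{L/n}$ and $\theta=\varepsilon/(12\sqrt L)$. Initially, all $j$ with $e_j\notin V$ are under test. For these $j$ put

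$$\Delta_j=\max_{\pm}f(\hat x\pm\hat\rho e_j)-f(\hat x).$$

We have $\Delta_j\ge0$ by convexity, and $\Delta_j=0$ for $j\notin J$.

At level $n=1,2,4,\dots$, we query $n$ times the point $\hat x$ and each point $\hat x\pm\hat\rho e_j$ with $j$ under test. Replacing values by empirical means gives estimates $\hat\Delta_j$. The coordinates of $S_n=\{j:\hat\Delta_j>\lambda_n\}$ leave the test. If $|S_n|\lambda_n^2\ge\theta^2$, we add them to $V$ and stop. Otherwise we accept if $k\lambda_n^2\le\theta^2$, and go to the next level if not.

### 2.2. Optimization procedure

We use the following result as a black box. It is the stochastic bound of Fokkema et al. (2024), from which we drop a geometric factor that is at most 1.

**Fact.** *There are an absolute constant $c_0$ and an algorithm $\mathcal A$ with the following property. Let $Q\subset\mathbb R^m$ be a convex body, let $\Phi:Q\to[0,1]$ be convex and observed with 1-subgaussian noise, and let $N\ge2$ and $0<\delta<1/2$. With probability at least $1-\delta$, the queries $q_1,\dots,q_N$ of $\mathcal A$ satisfy*

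$$\sum_{i=1}^N\big(\Phi(q_i)-\inf_Q\Phi\big)\le c_0m^2\sqrt N\log^{c_0}(mN/\delta).$$

*The algorithm runs in polynomial time, given a membership oracle for a well-rounded $Q$.*

Given $V$ and $\varepsilon$, consider the convex function

$$\Phi(x,\rho)=f(x)-\varepsilon\log\rho,\qquad (x,\rho)\in Q_V .$$

It takes values in $[0,L]$, and a query at $x$ gives a noisy value of it. The logarithm rewards windows that leave room to explore, as does the barrier of Abernethy et al. (2008). We run $\mathcal A$ on $\Phi/L$ with

$$m=\dim V+1,\qquad\delta=e^{-L},\qquad N=\big\lceil L^{2c_0+4}m^4/(\varepsilon v)^2\big\rceil .$$

The window $(\hat x,\hat\rho)$ is the average of its queries.

A *round* consists of this run, followed by the selection step. Let $\varepsilon_*$ be the smallest power of $2$ that is at least $\sqrt{\Gamma/T}$. The complete procedure starts from $V=\{0\}$ and $\varepsilon=1$, and performs rounds as follows.

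- After an enlargement, $\varepsilon$ is unchanged.
- After an acceptance with $\varepsilon>\varepsilon_*$, $\varepsilon$ is halved.
- After an acceptance with $\varepsilon=\varepsilon_*$, the point $\hat x$ is queried at all remaining times.

The procedure is interrupted at time $T$. In the analysis we let it finish its rounds, which can only increase the regret. Its running time is polynomial in $d$ and $T$.

## 3. Results

We begin with the selection step.

**Theorem 1.** *With probability at least $1-1/T$, the following holds in all rounds.*

- *In variant I, $\dim V\le6kL$. In variants II and III, $V\subset U$.*
- *A point $\hat x$ accepted at accuracy $\varepsilon$ satisfies $f(\hat x)\le f^*+3\varepsilon$.*

The theorem does not say that $V$ approximates $U$. Directions that do not matter at accuracy $\varepsilon$ may be missed.

**Theorem 2.** *Each variant satisfies $\mathbb ER_T\lesssim\sqrt{\Gamma T}$. That is,*

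$$\mathbb ER_T\lesssim\begin{cases}\big(k^{3/2}d+k^{5/2}\sqrt d\,\big)\sqrt T&\text{under Assumption 1},\\[2pt] k^3d^{1/p}\sqrt T&\text{under Assumption 2},\\[2pt] \big(\sqrt{kd}+k^3\big)\sqrt T&\text{under Assumption 2 with }p=2.\end{cases}$$

The matching lower bounds already hold for affine functions. They follow classical lines, and we prove them for completeness.

**Theorem 3.** *Consider any procedure.*

- *If $p=2$ and $T\ge kd$, there is an affine $f:K\to[0,1]$ depending on $k$ coordinates for which $\mathbb ER_T\ge\sqrt{kdT}/68$.*
- *If $2\le p\le\infty$ and $T\ge d^{2/p}$, there is an affine $f:K\to[0,1]$ depending on one coordinate for which $\mathbb ER_T\ge d^{1/p}\sqrt T/4$.*

Every affine function satisfies Assumption 1 with dimension one. The first point, applied with $k=d$, thus gives the lower bound of Theorem A.

**Remark.** *Wang et al. (2018) consider differentiable convex functions on $\mathbb R^d$ whose gradients have at most $k$ non-zero entries, at positions that may depend on the point. Such a function depends on only $k$ coordinates. Indeed, the range of its gradient lies between the domain of its conjugate and the relative interior of that domain (Rockafellar (1970), Theorem 23.4 and Corollary 23.5.1). This relative interior is convex and is covered by finitely many coordinate subspaces of dimension $k$, so it lies in one of them. After rescaling, Theorem 2 with $p=\infty$ therefore gives the rate $T^{-1/2}$, with only logarithms of $d$, on any cube that contains a minimizer. On the cube, hashing the coordinates as in Nayebi et al. (2019) is another natural route. For $p<\infty$, hashing inflates the norm of the queries.*

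*We do not claim that the powers of $k$ in the first two bounds of Theorem 2 are optimal. General convex bodies and adversarial losses remain open for $k\ge2$.*

## 4. Proofs

### 4.1. Proof of Theorem 1

We first describe what the fit (2) estimates. Fix a window and let $\varphi(z)=f(\hat x+hz)$ for $z\in V^\perp$. Put

$$a^*=\mathbb E[\varphi(Z)Z],\qquad H^*=\mathbb E[\varphi(Z)(ZZ^t-P)],\qquad\tau=\operatorname{tr}H^*,$$

and $G=\{Pu:u\in U,\ |u|\le T\}$.

**Lemma 1.**

1. *We have $a^*\in G$, and $H^*w\in G$ for every unit vector $w\in V^\perp$.*
2. *We have $\mathbb E\varphi(Z)-\varphi(0)\le\tau$. For $z\in V^\perp$ with $|z|\le1/2$, we have $\varphi(z)-\varphi(0)\le2\tau+|a^*|/2$.*

The first point holds whatever the bandwidth, which is why no bias has to be controlled. The minorant used for the second point is related to the optimistic surrogates of Bubeck et al. (2017) and Lattimore and György (2023).

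*Proof of Lemma 1.* The function $\varphi$ is Lipschitz, and $\nabla\varphi\in G$ almost everywhere since $h\le1$. Gaussian integration by parts gives

$$a^*=\mathbb E\nabla\varphi(Z),\qquad H^*=\mathbb E[\nabla\varphi(Z)Z^t].$$

The set $G$ is compact, convex and symmetric, and $\mathbb E|\langle Z,w\rangle|\le1$. This proves the first point.

The average of the tangent planes of $\varphi$ is

$$\ell(z)=\mathbb E\big[\varphi(Z)+\langle\nabla\varphi(Z),z-Z\rangle\big]=\mathbb E\varphi(Z)+\langle a^*,z\rangle-\tau .$$

Hence $g=\varphi-\ell$ is convex and non-negative, and $\mathbb Eg(Z)=\tau$. In particular, $\mathbb E\varphi(Z)-\varphi(0)=\tau-g(0)\le\tau$.

Let $0<|z|\le1/2$. Since $1/2<\sqrt{2/\pi}$, there is $s\le0$ such that the event $E=\{\langle Z,z\rangle>s\}$ satisfies $\mathbb E[Z\mid E]=z$. We have $\mathbb P(E)\ge1/2$, so Jensen's inequality gives $g(z)\le2\tau$. Finally, $\varphi(z)-\varphi(0)=g(z)-g(0)+\langle a^*,z\rangle$. $\square$

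Let $\|\cdot\|_*$ denote the dual of the penalty norm. In variant I it is the Euclidean norm for vectors and the operator norm for matrices. In variant II it is the largest absolute entry of a vector, or of the diagonal of a matrix. Let $\theta_*$ be the value of $\theta$ at $\varepsilon=\varepsilon_*$.

**Lemma 2.** *There is an event $\Omega$, of probability at least $1-1/T$, on which the following holds in every round and at every level.*

1. *The queries of $\mathcal A$ satisfy $\sum_{i\le N}(\Phi(q_i)-\min\Phi)\le N\varepsilon v/4$.*
2. *With the Gaussian design, $\|\bar a-a^*\|_*\le\lambda_n/4$ and $\|\bar H-H^*\|_*\le\lambda_n/4$.*
3. *With the axial design, $|\hat\Delta_j-\Delta_j|\le\lambda_n/2$ for all $j$ under test.*

*Proof of Lemma 2.* There are at most $d+\log_2T+1$ rounds, and their lengths are bounded by a fixed polynomial in $d$, $T$ and $L$. It therefore suffices to bound each failure probability, conditionally on the past, by $Cd\,e^{-L/2}$, and to take $C_0$ large.

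The first point follows from the Fact, the choice of $N$ and the bound $\log(mN/\delta)\le3L$. The third follows from the Gaussian tail bound.

For the second point, replace each noise variable $\xi$ by $\xi\mathbb 1_{|\xi|\le\sqrt L}$. This variable is centered, and it differs from $\xi$ with probability at most $2e^{-L/2}$. Then $|\bar Y_i|\le2\sqrt L$. For a unit vector $w\in V^\perp$, the variables $\bar Y_i\langle Z_i,w\rangle$ and $\bar Y_i(\langle Z_i,w\rangle^2-1)$ thus have subexponential norm at most $C\sqrt L$.

Since $n\ge d_*L$, Bernstein's inequality shows that their empirical means are within $CL\sqrt{d_*/n}$ of their expectations, except with probability $4e^{-d_*L}$. In variant II we take a union bound over the coordinate vectors. In variant I we take it over a $1/4$-net of the sphere with at most $9^d$ points, which determines the norms up to a factor 2 (Vershynin (2018), Sections 2.8, 4.2 and 4.4). For large $C_1$, both $\bar a$ and $\bar H$ are then within $\lambda_n/8$ of their expectations.

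These expectations differ from $a^*$ and $H^*$ only through the event $\|Z\|_p>D$. The vector $Z$ is the projection of a standard Gaussian vector $Z'$ of $\mathbb R^d$, and $\|Z\|_p\le d^{1/p}\|Z'\|_\infty$ by (1). So this event has probability at most $2de^{-L/2}$. Using $|\varphi(z)|\le1+T|z|$ and the Cauchy–Schwarz inequality, we get

$$\mathbb E\big[(1+T|Z|)(1+|Z|^2)\mathbb 1_{\|Z\|_p>D}\big]\le CTd^2e^{-L/4}\le\theta_*/16 \tag{3}$$

for large $C_0$. As $\theta_*/16\le\lambda_n/8$, the proof is complete. $\square$

We now work on $\Omega$. By Lemma 2 and convexity, each window satisfies

$$\Phi(\hat x,\hat\rho)\le\min_{Q_V}\Phi+\varepsilon v/4. \tag{4}$$

By Lemma 1, $H^*$ has rank at most $k$. In variant II, we also have $a_j^*=H_{jj}^*=0$ for $j\notin J$. Consequently, if the solution of (2) is zero at level $n$, then

$$\tau\le\tfrac54k\lambda_n,\qquad|a^*|\le\tfrac54\sqrt k\,\lambda_n . \tag{5}$$

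With the axial design, every $j$ under test at level $n$ satisfies

$$\Delta_j\le3\lambda_n. \tag{6}$$

For $n=1$ this holds because $\lambda_1\ge1$. For $n>1$, the coordinate was not selected at level $n/2$, so $\Delta_j\le\frac32\lambda_{n/2}$.

**Proposition 1.** *On $\Omega$, if $\hat x$ is accepted, then*

$$f(\hat x+y)-f(\hat x)\le\varepsilon v/4\qquad\text{for all }y\in PU\text{ with }\|y\|_p\le v\hat\rho. \tag{7}$$

*Proof of Proposition 1.* In variant I, $|y|\le v\hat\rho=h/2$. In variant II, $y$ has at most $k$ non-zero entries, so $|y|\le\sqrt k\,\|y\|_p\le h/2$. In both cases, Lemma 1 and (5) with $\lambda_n\le\theta$ bound the left side of (7) by $4k\theta=\varepsilon v/4$.

In variant III, each level satisfies $|S_n|\lambda_n^2<\theta^2$. By (6), the coordinates of $S_n$ contribute at most $9\theta^2$ to $\sum_j\Delta_j^2$. Those that never leave the test contribute at most $9k\lambda_n^2\le9\theta^2$, where $n$ is the last level. There are fewer than $L-1$ levels, so

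$$\sum_j\Delta_j^2\le9L\theta^2=\varepsilon^2/16 .$$

Moreover, $\|y\|_1\le\sqrt k\,v\hat\rho\le\hat\rho$. Thus $\hat x+y$ is a convex combination of $\hat x$ and of the points $\hat x+\operatorname{sign}(y_j)\hat\rho e_j$, the latter having weights $|y_j|/\hat\rho$. Hence

$$f(\hat x+y)-f(\hat x)\le\sum_j\frac{|y_j|}{\hat\rho}\Delta_j\le\frac{|y|}{\hat\rho}\cdot\frac\varepsilon4\le\frac{\varepsilon v}4 .\qquad\square$$

The next proposition is the central step. It turns the local statement (7) into a global one.

**Proposition 2.** *If a window satisfies (4) and (7), then $f(\hat x)\le f^*+3\varepsilon$.*

*Proof of Proposition 2.* Since $P_UK\subset K$, the function $f$ has a minimizer $x^\circ$ over $K$ that lies in $U$. Let $x^*=(1-1/T)x^\circ$, so that $f(x^*)\le f^*+1/T$. Put $r=\|Px^*\|_p+1/T$. By (1) and the triangle inequality, $(x^*-Px^*,r)\in Q_V$. Define

$$u=\frac{v\hat\rho}{r+v\hat\rho}\in(0,1),\qquad w=\frac{ur}{\hat\rho}=v(1-u),\qquad t=\frac u{1+u}.$$

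The vector $y=-uPx^*$ belongs to $PU$, and $\|y\|_p\le ur\le v\hat\rho$. Because $(1-t)u=t$, the window $(1-t)(\hat x,\hat\rho)+t(x^*-Px^*,r)$ equals

$$\Big((1-t)(\hat x+y)+tx^*,\ \ \hat\rho\,\frac{1+w}{1+u}\Big).$$

We compare $(\hat x,\hat\rho)$ with this window in (4). By convexity and (7),

$$f(\hat x)-\frac{\varepsilon v}4\le(1-t)\Big(f(\hat x)+\frac{\varepsilon v}4\Big)+tf(x^*)-\varepsilon\log(1+w)+\varepsilon\log(1+u).$$

Now $\log(1+w)\ge w/2$, $\log(1+u)\le u$ and $v-w=uv$. Therefore

$$t\big(f(\hat x)-f(x^*)\big)\le\frac\varepsilon2(v-w)+\varepsilon u=\varepsilon u\Big(1+\frac v2\Big).$$

Since $u/t\le2$ and $v\le1/2$, we obtain $f(\hat x)\le f(x^*)+5\varepsilon/2$. Finally, $1/T\le\varepsilon/2$ because $\varepsilon\ge T^{-1/2}$ and $T\ge4$. $\square$

It remains to count the enlargements. In variant I a selected direction is only correlated with a relevant one, and later rounds may have to correct it. This resembles the iterations of Hristache et al. (2001). We count with a determinant, as is customary for linear bandits (Dani et al. (2008)).

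**Proposition 3.** *On $\Omega$, we have $V\subset U$ in variants II and III. In variant I there are at most $6kL$ enlargements.*

*Proof of Proposition 3.* In variants II and III, the quantities estimated for a coordinate $j\notin J$ are zero. Their estimates are below the threshold by Lemma 2, so $j$ is never selected.

In variant I, let $w\in V^\perp$ be the unit vector that is added. Either $\bar a=\mu w$ or $\bar Hw=\mu w$, with $|\mu|>\lambda_n$. Put $b=a^*$ in the first case and $b=H^*w$ in the second. Then $b\in G$ by Lemma 1, and $|b-\mu w|\le\lambda_n/4$ by Lemma 2. It follows that

$$|b|\ge\tfrac34\lambda_n\ge\tfrac14\theta_*,\qquad|\langle w,b\rangle|\ge\tfrac35|b| .$$

Let $B$ be a matrix whose columns form an orthonormal basis of $U$. Put $\eta=\theta_*/(4T)$ and

$$M=B^tPB+\eta^2I .$$

We can write $b=PBc$ with $|c|\le T$. Then $c^tMc=|b|^2+\eta^2|c|^2\le2|b|^2$.

The enlargement replaces $M$ by $M-\gamma\gamma^t$, where $\gamma=B^tw$. We have $\langle\gamma,c\rangle=\langle w,b\rangle$, so the Cauchy–Schwarz inequality gives

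$$\frac{\det(M-\gamma\gamma^t)}{\det M}=1-\gamma^tM^{-1}\gamma\le1-\frac{\langle\gamma,c\rangle^2}{c^tMc}\le\frac{41}{50}.$$

Initially $M=(1+\eta^2)I$, and $M\succeq\eta^2I$ at all times. The number of enlargements is therefore at most $k\log(1+\eta^{-2})/\log(50/41)$. This is at most $6kL$ for large $C_0$. $\square$

Propositions 1, 2 and 3 together prove Theorem 1.

### 4.2. Proof of Theorem 2

Let $r_t$ be the conditional expectation of $f(X_t)-f^*$ given the past and the internal randomization of $\mathcal A$ up to time $t$. Thus only the fresh vector $Z_i$ of a Gaussian design is integrated out. We have $0\le r_t\le1$ and $\mathbb ER_T=\mathbb E\sum_{t\le T}r_t$. The complement of $\Omega$ contributes at most 1, so we work on $\Omega$. The *cost* of a step is the sum of its $r_t$.

In a round with accuracy $\varepsilon$, there is $x'\in V\cap K$ with $f(x')\le f^*+6\varepsilon$. For $\varepsilon=1$ we take $x'=0$. Otherwise we take the point accepted at accuracy $2\varepsilon$ and use Theorem 1. The window $((1-1/T)x',1/T)$ then gives

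$$\min_{Q_V}\Phi\le f^*+6\varepsilon+1/T+\varepsilon\log T\le f^*+\varepsilon L .$$

Since $f(x)\le\Phi(x,\rho)$ on $Q_V$, inequality (4) yields

$$f(\hat x)\le f^*+2\varepsilon L. \tag{8}$$

By Lemma 2 and the bound $m\lesssim k$, the run of $\mathcal A$ costs at most

$$N\varepsilon v/4+N\varepsilon L\lesssim\frac{k^4}{\varepsilon v^2}. \tag{9}$$

By Theorem 1, the number of rounds is $\lesssim k$.

*Gaussian design.* Let $n$ be the final sample size of a selection step. Since $\lambda_n\ge\theta/2$, we have $n\lesssim d_*/\theta^2$. By (8), Lemma 1 and (3), each query has $r_t\le2\varepsilon L+\tau+\theta$.

If $n=n_0$, the step costs at most $n_0\lesssim d_*$. Otherwise the fit was zero at level $n/2$, and (5) gives $\tau\le2k\lambda_n$. Then $n\tau\lesssim kd_*/\lambda_n\lesssim kd_*/\theta$. As $k\theta\le\varepsilon$, in both cases the step costs

$$\lesssim\frac{d_*\varepsilon}{\theta^2}\lesssim\frac{d_*k^2}{\varepsilon v^2}.$$

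Together with (9), this shows that all the rounds cost $\lesssim k^3(k^2+d_*)/(\varepsilon_*v^2)$. In variants I and II this is $\lesssim\Gamma/\varepsilon_*$.

*Axial design.* Level $n$ makes at most $3dn$ queries. At most $k$ of the $\Delta_j$ are non-zero. By (8) and (6), the level costs at most $6dn\varepsilon L+6kn\lambda_n$. A selection step that ends at level $n$ therefore costs

$$\lesssim dn\varepsilon+k\sqrt n .$$

If the step ends with an enlargement, then $|S_n|\lambda_n^2\ge\theta^2$, so $n\lesssim|S_n|/\varepsilon^2$. The sizes $|S_n|$ of all enlargements sum to at most $k$. If it ends with an acceptance, then $n\lesssim k/\varepsilon^2$, and this happens once for each value of $\varepsilon$.

Hence all the selection steps cost $\lesssim(kd+k^{5/2})/\varepsilon_*$. By (9), all the runs of $\mathcal A$ cost $\lesssim k^6/\varepsilon_*$. The total is again $\lesssim\Gamma/\varepsilon_*$.

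In every variant, each query after the last round costs at most $3\varepsilon_*$, by Theorem 1. Therefore

$$\mathbb ER_T\lesssim\Gamma/\varepsilon_*+\varepsilon_*T\lesssim\sqrt{\Gamma T}.\qquad\square$$

### 4.3. Proof of Theorem 3

For the first point we adapt the stopping argument of Lattimore and Szepesvári (2020, Theorem 24.2). Take $k$ disjoint blocks of $q=\lfloor d/k\rfloor\ge d/(2k)$ coordinates, and let $x^b$ be the part of $x$ in block $b$. Draw $u_1,\dots,u_k$ independently, with $u_b$ uniform among the vectors $\pm e_j$ of block $b$. Put

$$u=\frac1{\sqrt k}\sum_bu_b,\qquad f(x)=\frac12-\alpha\langle u,x\rangle,\qquad\alpha=\frac k{12}\sqrt{\frac qT}\le\frac1{12}.$$

For $x\in K$ we have $f(x)-f^*\ge\frac\alpha2|x-u|^2$.

Let $N_b$ be the first time $s$ at which $\sum_{t\le s}|X_t^b|^2\ge T/k$, or $T$ if there is none. Put

$$W_b=\sum_{t\le N_b}\big|X_t^b-u_b/\sqrt k\big|^2 .$$

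Then $R_T\ge\frac\alpha2\sum_bW_b$ and $0\le W_b\le6T/k$.

Let $\mathbb P_b$ be the law obtained when the term $u_b$ is deleted from $f$. Under $\mathbb P_b$, the vector $u_b$ is independent of the data, so

$$\mathbb E_bW_b=\mathbb E_b\Big[\sum_{t\le N_b}|X^b_t|^2+\frac{N_b}k\Big]\ge\frac Tk .$$

For $u$ and the data up to time $N_b$, the Kullback–Leibler divergence $\mathrm{KL}(\mathbb P_b,\mathbb P)$ equals

$$\frac{\alpha^2}{2kq}\,\mathbb E_b\sum_{t\le N_b}|X_t^b|^2\le\frac{\alpha^2T}{k^2q}=\frac1{144}.$$

By Pinsker's inequality, the total variation distance is at most $1/12$. Hence $\mathbb EW_b\ge T/(2k)$, and

$$\mathbb ER_T\ge\alpha T/4\ge\sqrt{kdT}/68 .$$

For the second point, draw $u$ uniformly among the $2d$ vectors $\pm e_j$. Let $f(x)=\frac12-\alpha\langle u,x\rangle$ with $\alpha=d^{1/p}/(2\sqrt T)\le1/2$, and let $\mathbb P_0$ correspond to $f=1/2$. Since $|x|^2\le d^{1-2/p}$ on $K$,

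$$\mathrm{KL}(\mathbb P_0,\mathbb P)\le\alpha^2Td^{-2/p}/2=1/8 .$$

The total variation distance is thus at most $1/4$. Let $\bar X$ be the average of the queries. The variable $\langle u,\bar X\rangle$ lies in $[-1,1]$ and is centered under $\mathbb P_0$, so $\mathbb E\langle u,\bar X\rangle\le1/2$. This gives $\mathbb ER_T\ge\alpha T/2=d^{1/p}\sqrt T/4$.

In both cases the bound holds on average over $u$, and hence for some value of $u$. $\square$
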